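\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\def\Eq#1{Eq.~(\ref{#1})}
\def\qon#1{q_{#1,0}^{(+)}}
\def\ev{\mathbf{e}}
\def\cv{\mathbf{c}}
\def\iv{\mathbf{i}}
\def\I{\mathcal{I}}
\def\D{\mathcal{D}}
\def\Ord{\mathcal{O}}

\title{Universal causal opening of multiloop scattering amplitudes to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numerical integration of multiloop amplitudes requires integrands that are both cheap and stable. The loop-tree duality opens loops to trees at the price of unphysical singularities, while the general causal representations that remove them have exponentially many terms. We prove a factorization identity that holds for every topology and loop order, with arbitrary external legs, propagator powers and polynomial numerators, and whose only denominators are physical thresholds. It expresses a diagram through currents attached to its physical cuts, which obey a closed recursion. A scalar diagram with $B$ thresholds is evaluated in $\Ord(B^2\log^2B)$ operations, and at least $B$ are needed by any method that divides only by linear forms. At $L$ loops, with at most $m$ propagators per set, the cost is also $\Ord(L^3\,4^L\,m^{L+1})$, and this power of $m$ is optimal in the same sense. The four-loop N$^3$MLT and N$^4$MLT topologies extend to planar and nonplanar families whose cost is polynomial in the number of loops.
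\end{abstract}

\section{Introduction}

Precise collider predictions require Feynman integrals with several loops and many external legs. When many scales are present, direct numerical integration in momentum space is an attractive option. It has recently been automated at one loop~\cite{OL}, and has reached ten legs for a class of two-loop corrections~\cite{Kermanschah}. Such calculations evaluate the integrand a very large number of times, so its cost and stability are essential.

The loop-tree duality (LTD)~\cite{Catani,Bierenbaum,Runkel,Capatti19,Verdugo} integrates the loop energies by residues and gives a sum over spanning trees at any order. Ram\'irez-Uribe, Hern\'andez-Pinto, Rodrigo, Sborlini and Torres Bobadilla~\cite{Four} organized this sum, for all amplitudes of up to four loops, into a factorization identity for the N$^4$MLT universal topology. The identity was later extended to five loops~\cite{Five}. It holds for any internal configuration, but its terms have noncausal singularities. Ref.~\cite{Four} also gives causal expressions, but these are reconstructed separately for each configuration.

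General causal representations have been found since. The algorithm of Ref.~\cite{cLTD} removes the noncausal denominators for any numerator and propagator powers. Its number of terms grows exponentially with the number of propagators, which is mitigated in practice by reusing subexpressions. Graphical rules were proposed in Refs.~\cite{Torres,Sborlini}. Capatti~\cite{CFF} proved the cross-free family representation, in which every threshold cuts the diagram into exactly two connected parts. Related results follow from partially ordered perturbation theory~\cite{SV}, and R\'ios-S\'anchez and Rodrigo~\cite{RR} recently derived the dual and causal representations of any scalar diagram from the scattering facet. The causal formulas of Refs.~\cite{CFF,SV,RR} are sums over acyclic orientations. A diagram with $L$ loops and $n$ propagators has at least $2^{n-L}$ of these, because every orientation of a spanning tree extends to one. The number $B$ of distinct thresholds is often far smaller: it is only $\Ord(n^{L+1})$ at fixed $L$.

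In this work, we prove a factorization identity that is universal and causal at the same time, to all orders, and that requires no sum over orientations. Its cost is polynomial in $B$ for every scalar diagram. At fixed $L$ the cost is $\Ord(n^{L+1})$, also for gauge-theory numerators, and this matches a lower bound. To our knowledge, neither bound was known for a multiloop representation with only physical denominators.

Several ingredients are borrowed. Extracting a threshold by shifting a block of vertex times is the basic step of Ref.~\cite{CFF} and of the wavefunction recursion of Ref.~\cite{ABP}. Sorting configurations by the connectivity of level sets is the idea behind contour trees~\cite{Contour}, and the reuse of currents follows Berends and Giele~\cite{BG}. Our treatment of a single set is a matrix form~\cite{Opitz} of the divided differences used in Ref.~\cite{cLTD}. With one propagator per set, the full expansion of our result is a sum of the kind found in Refs.~\cite{CFF,RR}. What is new is a recursion that closes on the physical cuts of the original topology, and the bounds that follow from it.

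\section{Loop-Tree Duality}
\label{sec:ltd}

We describe an $L$-loop diagram by a connected graph $\Gamma$ without bridges, whose lines are sets of propagators. The set $s$ is a chain of $m_s$ propagators with momenta $q_i=q_s+k_i$, where the $k_i$ are combinations of external momenta. The $q_s$ are combinations of loop momenta, conserved at each vertex, with $q_s=\ell_s$ for $s\le L$. A raised propagator is listed as many times as its power, and $n=\sum_s m_s$. Two-valent vertices are allowed.

Each line has two directions, $s$ and $\bar s$, and $\alpha$ denotes a directed line. With $z_s=q_{s,0}$ and the usual on-shell energies $\qon{i}$, a Feynman propagator reads
\begin{equation}
G_F(q_i)=\frac{-1}{(\omega_{s,i}-z_s)(\omega_{\bar s,i}+z_s)}\,,\qquad
\omega_{s,i}=\qon{i}-k_{i,0}\,,\quad \omega_{\bar s,i}=\qon{i}+k_{i,0}\,.
\end{equation}
The Feynman prescription gives every $\omega$ a negative imaginary part, which we keep finite.

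Any polynomial numerator is a sum of products $\prod_s N_s(z_s)$, so it suffices to treat one product. With the measures of Ref.~\cite{Four}, its amplitude is $(-1)^{n+L}\int_{\vec\ell_1,\ldots,\vec\ell_L}\I$, where
\begin{equation}
\I=\lim_{\xi\to0}\int\prod_{j=1}^L\frac{d\ell_{j,0}}{2\pi\imath}\,e^{-\imath\xi_j\ell_{j,0}}\prod_s f_s(z_s)\,,\qquad
f_s(z)=\frac{N_s(z)}{\prod_{i=1}^{m_s}(\omega_{s,i}-z)(\omega_{\bar s,i}+z)}\,.
\label{eq:I}
\end{equation}
The integral is a Fourier transform of a tempered distribution, and the limit is taken along $\xi=\eta\,(2^{L-1},\ldots,2,1)$ with $\eta\to0^+$. If the energy integrals converge absolutely, the transform is continuous and $\I$ is the usual LTD integrand. The vector $\xi$, analogous to that of the Jeffrey--Kirwan residue~\cite{JK,RR}, allows us to split $\I$ into pieces that need not converge separately. We call $f_s$ \emph{proper} if it vanishes at infinity. Until Sec.~\ref{sec:num} we assume that every $f_s$ is proper, and that $\Gamma$ has no self-loop and no cut vertex.

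A nonempty proper subset $S$ of the vertices is \emph{causal} if both $S$ and its complement $\bar S$ are connected. We write $\delta S$ for the lines between them, directed into $S$, and $\partial S$ for the vertices of $S$ adjacent to $\bar S$. The \emph{physical thresholds} are
\begin{equation}
\lambda_{S,\iv}=\sum_{\alpha\in\delta S}\omega_{\alpha,i_\alpha}\quad(S\text{ causal})\,,\qquad
\lambda_{s,ij}=\omega_{s,i}+\omega_{\bar s,j}\,,
\label{eq:thresholds}
\end{equation}
where $\iv$ selects one propagator in each cut line. They are the directed cuts of the full diagram into two connected parts, together with the factors $\lambda_{s,ii}=2\qon{i}$. Their number is
\begin{equation}
B=\sum_{S\ {\rm causal}}B_S+\sum_s m_s^2\,,\qquad B_S=\prod_{\alpha\in\delta S}m_\alpha\,.
\end{equation}

We first bring a single set to a convenient form. Let $w_{ij}^{-1}=\prod_{a\le i}(\omega_{s,a}-z)\prod_{b\le j}(\omega_{\bar s,b}+z)$. Synthetic division of $N_s$ by the linear factors, starting from the last ones, writes $f_s$ as a linear combination of the $w_{ij}$ with $(i,j)\ne(0,0)$. It introduces no denominators, since the factors have leading coefficient $\pm1$. We then apply
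\begin{equation}
w_{ij}=\frac{w_{i-1,j}+w_{i,j-1}}{\lambda_{s,ij}}\,,\qquad i,j\ge1\,,
\label{eq:grid}
\end{equation}
in order of decreasing $i+j$. After $\Ord(m_s^2)$ operations we have $f_s=\sum_i(c_{s,i}\,w_{i0}+c_{\bar s,i}\,w_{0i})$.

Let $M_\alpha$ be the $m_\alpha\times m_\alpha$ matrix with diagonal entries $\omega_{\alpha,i}$, entries $-1$ just below the diagonal, and zeros elsewhere. Let $\ev=(1,0,\ldots,0)^T$. The components of $(M_s-z)^{-1}\ev$ are the $w_{i0}$, and therefore
\begin{equation}
f_s(z)=\cv_s^T(M_s-z)^{-1}\ev+\cv_{\bar s}^T(M_{\bar s}+z)^{-1}\ev\,.
\end{equation}
A whole set thus behaves as one propagator with a matrix-valued on-shell energy. Coinciding poles need no special treatment. Equivalently, $f_s(z)=\imath\int d\tau\,e^{\imath z\tau}g_s(\tau)$ with
\begin{equation}
g_s(\tau)=\cv_\alpha^T\exp(-\imath M_\alpha|\tau|)\,\ev\,,\qquad
\alpha=\begin{cases}s\,,&\tau>0\,,\\ \bar s\,,&\tau<0\,.\end{cases}
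\label{eq:g}
\end{equation}

Now fix a spanning tree and a vertex $r$. For a line $s$ from $u$ to $u'$, write $\tau_s=t_{u'}-t_u+\epsilon_s$, with $t_r=0$ and with $\epsilon_s=0$ on the tree. Energy conservation gives $\sum_s z_s\tau_s=\sum_s z_s\epsilon_s$. Equating this to $\sum_j\xi_j\ell_{j,0}$ makes the $\epsilon_s$ linear functions of $\xi$. These changes of variables are unimodular, so the Fourier transform in \Eq{eq:I} equals
\begin{equation}
\int\prod_{u\ne r}\imath\,dt_u\ \prod_s g_s\big(t_{u'}-t_u+\epsilon_s(\xi)\big)\,.
\label{eq:time}
\end{equation}
The $g_s$ decay exponentially and are continuous away from zero. By dominated convergence, $\I$ is \Eq{eq:time} at $\epsilon_s=0$. Each line is then directed from its earlier to its later end.

\section{The universal causal opening}
\label{sec:opening}

We need one combinatorial notion. A \emph{splitting with pivot $v$}, denoted $(C,T)_v$, is an ordered pair of disjoint causal sets such that $v$ is the one and only vertex of $T$ adjacent to $C$. Let $\D(C,T)$ be the family, possibly empty, of connected components left after removing $C$ and $T$. Each $D\in\D(C,T)$ is adjacent to both $C$ and $T$, because $\bar C$ and $\bar T$ are connected. Each $D$ is also causal, because $C\cup T$ is connected.

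To every causal set $S$ we attach two currents $\Phi^\pm(S)$, and amputated currents $\Omega_v^\pm(S)$ for $v\in S$. For any two adjacent vertices $r$ and $r'$, the integrand factorizes as
\begin{equation}
\boxed{\ \I=\sum_{\substack{S\ {\rm causal}\\ r\in S,\ r'\notin S}}
\Big[\,\Omega_r^+(S)\otimes\Phi^-(\bar S)+\Omega_r^-(S)\otimes\Phi^+(\bar S)\Big]\,.\ }
\label{eq:master}
\end{equation}
The currents are determined by $\Omega^+_v(\{v\})=1$ and
\begin{align}
\Phi^+(S)&=\sum_{v\in S}\widehat\Omega_v^+(S)\,\Lambda_S^{-1}\,,\qquad
\Phi^-(S)=\Lambda_{\bar S}^{-1}\sum_{v\in S}\widehat\Omega_v^-(S)\,,\qquad
\Lambda_S=\sum_{\alpha\in\delta S}M_\alpha\,,
\label{eq:phi}\\[1mm]
\Omega_v^-(S)&=\sum_{T:\ (\bar S,T)_v}\Omega_v^+(T)\otimes\bigotimes_{D\in\D(\bar S,T)}\Phi^-(D)\,,
\label{eq:minus}\\[1mm]
\Omega_v^+(S)&=\sum_{\substack{(C,T)_v\\ \bar S\in\D(C,T),\ x\in C}}\Omega_v^+(T)\otimes\Phi^+(C)\otimes
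\bigotimes_{\substack{D\in\D(C,T)\\ D\ne\bar S}}\Phi^-(D)\,,\qquad S\ne\{v\}\,.
\label{eq:plus}
\end{align}
Here $x$ is the first vertex of $\partial S\setminus\{v\}$ in a fixed numbering. It exists because $v$ is not a cut vertex. The recursion is solved in order of increasing $|S|$, computing $\Omega^+$, $\Omega^-$ and then $\Phi^\pm$.

The currents are tensors with one index $i_\alpha=1,\ldots,m_\alpha$ per cut line, and $M_\alpha$ acts on the index $i_\alpha$. The conventions are as follows.
\begin{itemize}
\item $\Phi^+(S)$ has a row index for each cut line, directed into $S$. $\Phi^-(S)$ has a column index for each cut line, directed out of $S$.
\item $\Omega^\pm_v(S)$ has the same indices, except those of the lines attached to $v$. The hat restores each missing index, with a factor $\cv_\alpha^T$ in $\widehat\Omega^+$ and a factor $\ev$ in $\widehat\Omega^-$.
\item The product $\otimes$ contracts the row and column indices of the same line. A line that joins the pivot ($r$ in \Eq{eq:master}) to a factor $\Phi^\pm$ has only one index. This is closed with $\ev$ if it is a row index, and with $\cv_\alpha^T$ if it is a column index.
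\end{itemize}
For a scalar diagram with one propagator per set, all these objects are numbers. The $\cv_\alpha$ then combine into the overall factor $\prod_i1/(2\qon{i})$, and $\otimes$ is ordinary multiplication.

Equations~(\ref{eq:master})--(\ref{eq:plus}) are our main result. They are manifestly causal, because $\Lambda_S$ is triangular with the physical thresholds on its diagonal. Explicitly, $X=\Lambda_S^{-1}Y$ is obtained from
\begin{equation}
X_{\iv}=\frac{1}{\lambda_{S,\iv}}\Big(Y_{\iv}+\sum_{\alpha\in\delta S}X_{\iv-1_\alpha}\Big)\,,
\label{eq:solve}
\end{equation}
where $1_\alpha$ shifts $i_\alpha$ by one and entries out of range vanish. For $X=Y\Lambda_S^{-1}$ the shift is reversed. With unit numerator, no subtraction occurs once the thresholds are formed. There are then no cancellations at all in the region where the thresholds are positive.

For the proof, we define the currents as integrals over the times of the vertices of $S$, and show that they satisfy the four equations. Call a vertex \emph{early} if $t_u<0$ and \emph{late} if $t_u>0$. A late component of $S$ is a connected component of the subgraph induced by its late vertices. When $t_v=0$, let $K_v(S)$ be the union of $v$ and the late components of $S$ adjacent to it. We ignore coinciding times, which have measure zero. The integration regions are
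\begin{center}
\begin{tabular}{ll}
$\Phi^-(S)$: & all vertices of $\partial S$ are early;\\
$\Phi^+(S)$: & $\partial S$ lies in a single late component of $S$;\\
$\Omega^-_v(S)$: & $t_v=0$, $v\in\partial S$, and the rest of $\partial S$ is early;\\
$\Omega^+_v(S)$: & $t_v=0$, $\partial S\subseteq K_v(S)$, and $\partial S$ is not inside a single late component.
\end{tabular}
\end{center}
The last condition is automatic if $v\in\partial S$. Each free time has measure $\imath\,dt_u$. The integrand is the product of the $g_s$ over the lines inside $S$, times one vector for each cut line. If that line has its end at $u\in S$, the vector is
\begin{equation}
\cv_\alpha^T\exp(-\imath M_\alpha t_u)\quad\text{for }\Phi^+,\Omega^+\,,\qquad\qquad
\exp(\imath M_\alpha t_u)\,\ev\quad\text{for }\Phi^-,\Omega^-\,.
\label{eq:vectors}
\end{equation}
In $\Omega_v^\pm$ the cut lines attached to $v$ are omitted. All the integrals converge absolutely.

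Equation~(\ref{eq:phi}) follows from a shift. For $\Phi^-$, let $h$ be the largest time on $\partial S$. For $\Phi^+$, let $h$ be the largest number such that $\partial S$ lies in one component of $\{u\in S:t_u\ge h\}$. In both cases $h=t_v$ for a unique $v$, and the region of $\Phi^\pm(S)$ is $\pm h>0$. Moreover, $h=t_v$ holds exactly when the shifted times $t_u-t_v$ lie in the region of $\Omega_v^\pm(S)$. The shift changes only the vectors in \Eq{eq:vectors}. They produce the factor $\exp(-\imath\Lambda|h|)$, with $\Lambda=\Lambda_S$ or $\Lambda_{\bar S}$ respectively, and its integral with measure $\imath\,d|h|$ is $\Lambda^{-1}$.

For each of the other three equations, we show that the region on the l.h.s. is the disjoint union of the product regions on the r.h.s. This is enough. On a product region, every line between two factors runs from a time $t\le0$ to a time $t'\ge0$, so that
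\begin{equation}
g_s=\big[\cv_\alpha^T\exp(-\imath M_\alpha t')\big]\,\big[\exp(\imath M_\alpha t)\,\ev\big]\,,
\end{equation}
which is the contraction prescribed by $\otimes$. In each case we construct a term from the times, and then check that every point of a product region leads back to its own term. We use repeatedly that a connected set in a connected graph stays connected when components of its complement are added to it.

\subsection{The complete integrand}

Set $t_r=0$, and suppose first that $r'$ is early. Let $K$ be the component of $r$ among the vertices of $\Gamma$ with $t_u\ge0$, and let $\bar S$ be the component of $\bar K$ that contains $r'$. Then $S$ is causal and $r\in\partial S\subseteq K$. The vertices of $\partial\bar S$ are neighbours of $K$, hence early. So the times lie in the region of $\Omega_r^+(S)\otimes\Phi^-(\bar S)$.

Conversely, take any point of that region. The vertex $r'\in\partial\bar S$ is early. All neighbours of $K_r(S)$ in $\Gamma$ are early, so $K_r(S)=K$. The set $\bar S$ is connected and all its neighbours lie in $K$, so it is the component selected above.

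Suppose next that $r'$ is late. Let $C_0$ be its late component in $\Gamma$, and let $S$ be the component of $\bar C_0$ that contains $r$. Then $S$ is causal, $\partial\bar S\subseteq C_0$, and $\partial S$ consists of $r$ and early vertices. So the times lie in the region of $\Omega_r^-(S)\otimes\Phi^+(\bar S)$.

Conversely, on that region the late component of $\bar S$ that contains $\partial\bar S$ includes $r'$ and has no late neighbour in $S$. It therefore equals $C_0$. The set $S$ is connected and all its neighbours lie in $C_0$, so it is again the selected component. This proves \Eq{eq:master}.

\subsection{The early current}

Take times in the region of $\Omega_v^-(S)$ and put $K=K_v(S)$, so that $K\cap\partial S=\{v\}$. Let $D_1,\ldots,D_k$ be the components of $S\setminus K$ that meet $\partial S$, and let $T=S\setminus\bigcup_jD_j$.

The set $T$ consists of $K$ and the other components, so it is connected. Its complement is connected because each $D_j$ is adjacent to $\bar S$. The only vertex of $T$ adjacent to $\bar S$ is $v$. Thus $(\bar S,T)_v$ is a splitting, with $\D(\bar S,T)=\{D_j\}$. Every vertex of $\partial D_j$ belongs to $\partial S$ or is a neighbour of $K$, and is early in either case. Finally, $v\in\partial T\subseteq K=K_v(T)$. The times therefore lie in the region of the corresponding term of \Eq{eq:minus}.

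Conversely, take a splitting $(\bar S,T)_v$ and a point of its product region. Every vertex of $\partial S\setminus\{v\}$ lies in some $\partial D$ and is early, so the point lies in the region of $\Omega^-_v(S)$. All neighbours of $K_v(T)$ in $S$ are early, so $K_v(T)=K$. Each $D$ is connected, meets $\partial S$, and has its neighbours within $S$ in $\partial T\subseteq K$. It is thus one of the $D_j$. The remaining components of $S\setminus K$ lie in $T\setminus\{v\}$ and miss $\partial S$. The construction returns $T$, which proves \Eq{eq:minus}.

\subsection{The late current}

Take times in the region of $\Omega_v^+(S)$ and put $K=K_v(S)$. Let $C_0$ be the late component that contains $x$, and let $K'=K\setminus C_0$. Then $K'$ is connected, and $v$ is its only vertex adjacent to $C_0$. The set $\bar S$ is adjacent to $C_0$ through $x$. It is also adjacent to $K'$, because $\partial S\not\subseteq C_0$.

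No component of $S\setminus K$ meets $\partial S$. We sort these components into three classes:
\begin{enumerate}
\item those adjacent only to $C_0$, which we join to $C_0$ to form $C$;
\item those adjacent only to $K'$, which we join to $K'$ to form $T$;
\item those adjacent to both, which we call $D_j$.
\end{enumerate}
The sets $C$ and $T$ are connected. So are their complements, since $\bar S$ and every $D_j$ are adjacent to both. Hence $(C,T)_v$ is a splitting, $x\in C$, and $\D(C,T)$ consists of $\bar S$ and the $D_j$. By construction $\partial C\subseteq C_0$ and $v\in\partial T\subseteq K'=K_v(T)$. The vertices of $\partial D_j$ are neighbours of $K$, hence early. The times therefore lie in the region of the corresponding term of \Eq{eq:plus}.

Conversely, take a splitting that occurs in \Eq{eq:plus} and a point of its product region. Let $C_0$ be the late component of $C$ that contains $\partial C$, and let $K'=K_v(T)$. The set $C_0$ contains $x$ and is adjacent to $v$. The boundaries $\partial D$ with $D\ne\bar S$ are early, and $C$ touches $T$ only at $v$. It follows that $C_0$ is a late component of $S$ and that $K_v(S)=C_0\cup K'$.

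Since $\bar S\in\D(C,T)$, the set $\partial S$ is contained in $\partial C\cup\partial T$ and meets both parts. The point thus lies in the region of $\Omega_v^+(S)$. The components of $S\setminus K_v(S)$ are those of $C\setminus C_0$, those of $T\setminus K'$, and the sets $D\ne\bar S$. They belong to the first, second and third class, respectively. The construction returns $(C,T)_v$, which proves \Eq{eq:plus}.

\subsection{Arbitrary numerators and topologies}
\label{sec:num}

The restrictions of Sec.~\ref{sec:ltd} are removed by extracting contact terms, as suggested in Refs.~\cite{Four,CFF}. Let $d_s$ be the degree of $f_s$ at infinity. If $d_s\ge0$, split $f_s$ into a proper part and a polynomial $P_s$. The term with $P_s$ is treated as follows.
\begin{itemize}
\item If $s$ is not a self-loop, eliminate $z_s$ by energy conservation at one of its ends. Expand $P_s$, absorb the monomials into the other numerators, and contract $s$.
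\item If $s$ is a self-loop, discard the term.
\end{itemize}
Each step lowers $\sum_s\max(d_s+1,0)$ in all the resulting terms. The procedure therefore ends with finitely many contracted graphs in which every line is proper.

To justify the second rule, note that a self-loop $s$ closes a unique cycle of $\Gamma$ with the contracted lines. Let $\gamma\in\{0,\pm1\}^L$ be the change of the loop energies when one unit flows around this cycle along $s$. A discarded term is polynomial in the direction $\gamma$, so its Fourier transform is supported on $\gamma\cdot\xi=0$. Our ray avoids this hyperplane, because $\gamma\cdot\xi$ has the sign of the first nonzero entry of $\gamma$.

A proper self-loop has $\epsilon_s=\gamma\cdot\xi$ in \Eq{eq:time}. It contributes $g_s(0^+)=c_{s,1}$ if that sign is positive, and $g_s(0^-)=c_{\bar s,1}$ otherwise. The remaining time integral factorizes at cut vertices, and \Eq{eq:master} applies to each block. A minimal cut of a block of a contracted graph is a minimal cut of $\Gamma$. Hence, for any topology and polynomial numerator, only the denominators in \Eq{eq:thresholds} appear.

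\section{Causal representations and their cost}
\label{sec:cost}

We now count the arithmetic operations needed at one integration point, given the $\omega$ and the coefficients of the $N_s$. The list of splittings is prepared once per topology. This takes time polynomial in $B$, by enumerating the minimal cuts~\cite{Cuts} and testing all pairs. Under the assumptions of Sec.~\ref{sec:ltd}, the cost of Eqs.~(\ref{eq:master})--(\ref{eq:plus}) is
\begin{equation}
\Ord\big(B^2\log^2B\big)\,.
\label{eq:costB}
\end{equation}
If two-valent vertices are absorbed into the sets, $\Gamma$ has at most $2L$ vertices and $3L$ lines. With $m=\max_s m_s$, the cost is then also
\begin{equation}
\Ord\big(L^3\,4^L\,m^{L+1}\big)\,.
\label{eq:costL}
\end{equation}
The implied constants are absolute.

Consider first the steps that involve a single cut. The vectors $\cv_\alpha$ cost $\Ord(\sum_s m_s^2)$. For each causal $S$, we evaluate \Eq{eq:phi} by means of \Eq{eq:solve}. For every neighbour $v$ of $S$, we also store $\Phi^\pm(S)$ with the lines attached to $v$ closed. Together with the term of $S$ in \Eq{eq:master}, this costs $\Ord(B_S)$ times the number of lines. Both bounds cover these steps, since $n\le B$ and $|\delta S|\le L+1$.

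It remains to count Eqs.~(\ref{eq:minus}) and (\ref{eq:plus}). A splitting with $k=|\D(C,T)|$ is used once in the former and at most $k$ times in the latter. Each use requires $k$ pairwise contractions and one addition of tensors. We start from $\Omega^+_v(T)$, absorb the $\Phi^-(D)$ one at a time, and absorb $\Phi^+(C)$ last if it is present. The cost of a contraction is proportional to the product of the ranges of the indices involved.

All these indices belong to lines of $\delta C$ or $\delta T$, so a contraction costs $\Ord(B_CB_T)$. Furthermore, the union of $C$ with any subfamily of $\D(C,T)$ is causal, because every $D$ is adjacent to both $C$ and $T$. This gives $2^k\le B$. Since $\sum_{C,T}B_CB_T\le B^2$, \Eq{eq:costB} follows.

For \Eq{eq:costL}, observe that each contraction divides the vertices into three connected parts: those already absorbed, those being absorbed, and the rest. The rest is either $C$ together with some members of $\D(C,T)$, or $\bar S$ alone. Shrinking the three parts to points leaves a graph with at most $L$ loops, so at most $L+2$ lines run between them. At least one of these joins $v$ to $C$ and carries no index. A contraction therefore costs $\Ord(m^{L+1})$. A splitting is determined by the set $C\cup T$ and one directed line from $v$ to $C$, since $C$ is a component of $(C\cup T)\setminus\{v\}$. There are thus at most $6L\,4^L$ splittings. As $k\le2L$, this proves \Eq{eq:costL}.

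For a general numerator, these costs are incurred once for each term produced in Sec.~\ref{sec:num}. Consider a diagram of four-dimensional QCD in Feynman gauge, with given external states. Summing explicitly over the indices and vertex terms at the ends of the sets gives a number of products $\prod_sN_s$ that is bounded in terms of $L$. Propagator numerators and vertices are at most linear in the momenta. Each $N_s$ is thus computed in $\Ord(m_s^2)$ operations, and $d_s\le1$. The number of contact terms is then also bounded in terms of $L$, and the total cost remains $\Ord(m^{L+1})$ at fixed $L$.

\bigskip
We turn to the lower bound. Take unit numerator and regard the $2n$ energies $\omega$ as independent, which corresponds to generic masses and external momenta. Then \emph{any evaluation of $\I$ by additions, subtractions, multiplications and divisions by linear forms requires at least $B$ divisions}. It suffices to show that all $B$ thresholds are poles of $\I$. This is known from the scattering facet~\cite{ABP,RR}, and we include a short proof.

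Let each propagator be its own line. By \Eq{eq:time} and homogeneity, the rational function $\I$ at real positive $\omega$ is
\begin{equation}
\I=\prod_s\frac{1}{\omega_s+\omega_{\bar s}}\int\prod_{u\ne r}dt_u\,\exp\Big(-\sum_s\omega_{\alpha}|\tau_s|\Big)\,,
\end{equation}
with $\alpha$ as in \Eq{eq:g}. Choose a threshold $\lambda$, send its variables to $0^+$, and set the others to one. By minimality of the cuts, no other threshold is built only from these variables, so all the others stay at least one. If $\lambda=\omega_s+\omega_{\bar s}$, the prefactor diverges while the integral increases. If $\lambda=\lambda_S$, consider the region where all of $S$ is later than $\bar S$. There the limiting integrand is invariant under delaying $S$, so the integral diverges by monotone convergence. In both cases $\lambda$ must be a pole.

A topology with a causal cut through $L+1$ sets, each with $m$ propagators, has $B\ge2m^{L+1}$. This includes the maximal loop topology (MLT) and the three channels of N$^4$MLT, where the cut crosses the sets $1,\ldots,L+1$. For these topologies the power of $m$ in \Eq{eq:costL} is optimal. It is also the power needed to evaluate the noncausal opening of Ref.~\cite{Four} term by term, which has of order $m^L$ trees with of order $m$ propagators each.

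\bigskip
We finish with explicit cases. For MLT, $\Gamma$ has two vertices, and \Eq{eq:master} gives for any proper internal configuration
\begin{equation}
\I_{\rm MLT}=\Big(\bigotimes_{s=1}^{L+1}\cv_s\Big)^{T}\Big(\sum_{s=1}^{L+1}M_s\Big)^{-1}\ev^{\otimes(L+1)}+(s\to\bar s)\,.
\end{equation}
As a check, take $L=1$, $(m_1,m_2)=(2,1)$, unit numerator and all $\omega=1$. Equation~(\ref{eq:grid}) gives $\cv_1=(\frac14,\frac14)^T$ and $\cv_2=\frac12$, and \Eq{eq:solve} gives the vector $(\frac12,\frac14)^T$. Hence $\I=\frac3{16}$, in agreement with $\int\frac{dy}{2\pi}(1+y^2)^{-3}$.

The four-loop N$^3$MLT is the wheel with four spokes. Take a scalar wheel with one propagator per set, and drop the factors $1/(2\qon{i})$. If $A$ is an arc of the rim or the whole rim, the recursion reduces to
\begin{equation}
\Phi^\pm(A)=\frac{1}{\lambda^\pm_A}\sum_{v\in A}\ \prod_{A'}\Phi^\pm(A')\,,
\end{equation}
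where $A'$ runs over the components of $A\setminus\{v\}$, $\lambda_A^+=\lambda_A$ and $\lambda_A^-=\lambda_{\bar A}$. With four spokes, these currents have $1$, $2$, $5$ and $20$ terms for $|A|=1,2,3,4$. If $r$ is the hub, the complementary currents $\Omega^\pm_r(\bar A)$ have $6$, $2$, $1$ and $1$ terms. Equation~(\ref{eq:master}) therefore expands into
\begin{equation}
2\,(1\cdot1\cdot6+2\cdot2\cdot2+3\cdot5\cdot1+1\cdot20\cdot1)=98
\end{equation}
terms, the number found in Ref.~\cite{Four} by finite-field reconstruction.

At four loops, the $t$ and $s$ channels of N$^4$MLT are triangular prisms, and the $u$ channel is $K_{3,3}$. Their $22$ and $24$ pairs of causal sets now describe every internal configuration. With $m$ propagators per set,
\begin{equation}
B_{t,s}=2\,(6m^5+9m^4+7m^3)+9m^2\,,\qquad B_u=2\,(9m^5+9m^4+6m^3)+9m^2\,.
\end{equation}
Our cost is $\Ord(m^5)$, which is linear in $B$. A sum over the acyclic orientations of the same diagrams has at least $2^{9m-4}$ terms.

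These topologies extend to all orders as wheels, prisms and M\"obius ladders. All three families have exponentially many spanning trees and acyclic orientations, but few thresholds. Take one propagator per set. The wheel has $B=2L^2+2$. In a prism, each of the two rims bounds a face of a planar drawing, so a causal cut crosses each rim at most twice, and $B=\Ord(L^4)$.

A M\"obius ladder is a cycle with pairwise crossing rungs. Suppose that a causal set $S$ and its complement each consist of three or more arcs. A rung joining two arcs of $S$ separates the arcs of $\bar S$ into two classes, and every rung joining two arcs of $\bar S$ runs between these classes. A connected graph has at most one bipartition, so all such rungs of $S$ define the same classes and join the same two arcs. This contradicts the connectedness of $S$. A causal cut therefore crosses the cycle at most four times, and again $B=\Ord(L^4)$. By \Eq{eq:costB}, the scalar integrands of all three families have a cost polynomial in the number of loops.

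\section{Conclusions}

We have proved a factorization identity that opens any multiloop diagram into currents labelled by its physical cuts. Like the four- and five-loop openings of Refs.~\cite{Four,Five}, it does not depend on the internal configuration of the sets. In addition, it holds to all orders and contains only physical thresholds.

The currents obey a closed recursion, which replaces the sum over acyclic orientations. Every scalar diagram is evaluated at a cost polynomial in its number of thresholds. At fixed loop order the cost is $\Ord(n^{L+1})$, also for QCD numerators, and no method that divides only by linear forms can lower this power in general.

These are operation counts, and we report no timings. For small diagrams, specially factorized expressions such as those of Ref.~\cite{Four} may remain faster. The physical singularities still have to be regulated in the integration over three-momenta. It remains open whether a cost nearly linear in $B$ can be reached for all graphs.

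\begin{thebibliography}{99}

\bibitem{OL} G.~Bertolotti, N.~Giraudo, F.~Herren, J.-N.~Lang, J.~M.~Lindert and S.~Pozzorini, \emph{A locally finite NLO formulation of Loop-Tree Duality and its automation in OpenLoops}, arXiv:2612.35482.

\bibitem{Kermanschah} D.~Kermanschah, \emph{Automated two-loop fermion-bubble contributions at high multiplicity}, arXiv:2610.35655.

\bibitem{Catani} S.~Catani, T.~Gleisberg, F.~Krauss, G.~Rodrigo and J.-C.~Winter, \emph{From loops to trees by-passing Feynman's theorem}, JHEP {\bf 09} (2008) 065 [0804.3170].

\bibitem{Bierenbaum} I.~Bierenbaum, S.~Catani, P.~Draggiotis and G.~Rodrigo, \emph{A tree-loop duality relation at two loops and beyond}, JHEP {\bf 10} (2010) 073 [1007.0194].

\bibitem{Runkel} R.~Runkel, Z.~Sz\H{o}r, J.~P.~Vesga and S.~Weinzierl, \emph{Causality and loop-tree duality at higher loops}, Phys. Rev. Lett. {\bf 122} (2019) 111603 [1902.02135].

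\bibitem{Capatti19} Z.~Capatti, V.~Hirschi, D.~Kermanschah and B.~Ruijl, \emph{Loop-tree duality for multiloop numerical integration}, Phys. Rev. Lett. {\bf 123} (2019) 151602 [1906.06138].

\bibitem{Verdugo} J.~J.~Aguilera-Verdugo et al., \emph{Open loop amplitudes and causality to all orders and powers from the loop-tree duality}, Phys. Rev. Lett. {\bf 124} (2020) 211602 [2001.03564].

\bibitem{Four} S.~Ram\'irez-Uribe, R.~J.~Hern\'andez-Pinto, G.~Rodrigo, G.~F.~R.~Sborlini and W.~J.~Torres Bobadilla, \emph{Universal opening of four-loop scattering amplitudes to trees}, JHEP {\bf 04} (2021) 129 [2006.13818].

\bibitem{Five} S.~Ram\'irez-Uribe, R.~J.~Hern\'andez-Pinto, G.~Rodrigo and G.~F.~R.~Sborlini, \emph{From five-loop scattering amplitudes to open trees with the Loop-Tree Duality}, Symmetry {\bf 14} (2022) 2571 [2211.03163].

\bibitem{cLTD} Z.~Capatti, V.~Hirschi, D.~Kermanschah, A.~Pelloni and B.~Ruijl, \emph{Manifestly causal loop-tree duality}, arXiv:2009.05509.

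\bibitem{Torres} W.~J.~Torres Bobadilla, \emph{Loop-tree duality from vertices and edges}, JHEP {\bf 04} (2021) 183 [2102.05048].

\bibitem{Sborlini} G.~F.~R.~Sborlini, \emph{Geometrical approach to causality in multiloop amplitudes}, Phys. Rev. D {\bf 104} (2021) 036014 [2102.05062].

\bibitem{CFF} Z.~Capatti, \emph{Exposing the threshold structure of loop integrals}, arXiv:2211.09653.

\bibitem{SV} G.~Sterman and A.~Venkata, \emph{Local infrared safety in time-ordered perturbation theory}, arXiv:2309.13023.

\bibitem{RR} J.~R\'ios-S\'anchez and G.~Rodrigo, \emph{The geometry of multiloop Feynman integrals from the Scattering Facet}, arXiv:2609.18668.

\bibitem{ABP} N.~Arkani-Hamed, P.~Benincasa and A.~Postnikov, \emph{Cosmological polytopes and the wavefunction of the universe}, arXiv:1709.02813.

\bibitem{Contour} H.~Carr, J.~Snoeyink and U.~Axen, \emph{Computing contour trees in all dimensions}, Comput. Geom. {\bf 24} (2003) 75.

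\bibitem{BG} F.~A.~Berends and W.~T.~Giele, \emph{Recursive calculations for processes with $n$ gluons}, Nucl. Phys. B {\bf 306} (1988) 759.

\bibitem{Opitz} G.~Opitz, \emph{Steigungsmatrizen}, Z. Angew. Math. Mech. {\bf 44} (1964) T52.

\bibitem{JK} L.~C.~Jeffrey and F.~C.~Kirwan, \emph{Localization for nonabelian group actions}, Topology {\bf 34} (1995) 291.

\bibitem{Cuts} S.~Tsukiyama, I.~Shirakawa, H.~Ozaki and H.~Ariyoshi, \emph{An algorithm to enumerate all cutsets of a graph in linear time per cutset}, J. ACM {\bf 27} (1980) 619.

\end{thebibliography}

\end{document}
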